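\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theoremmain}{Theorem \ref{theorem:main}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}

\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\E{\mathbb E}\def\KK{\mathcal K}\def\PP{\mathcal P}
\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}\def\lsl{\mathfrak{sl}}
\def\Exp{\mathrm{Exp}}\def\lcm{\mathrm{lcm}}\def\ad{\mathrm{ad}}
\def\eps{\varepsilon}

\title{Positivity in quantum cluster algebras with two root lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d$ be a squarefree integer with no prime factor less than $10^4$. We prove Berenstein--Zelevinsky's positivity conjecture for every quantum cluster algebra whose symmetrizer takes two values with ratio $d$. The rank and the exchange matrix are otherwise arbitrary. More generally, the quantum theta functions of these algebras have positive coefficients and positive structure constants.
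\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{A combinatorial result}
Let $\widetilde B$ be an $N\times n$ integer matrix with columns $\beta_1,\dots,\beta_n$. Let $\Lambda$ be an integral skew-symmetric form on $\Z^N$ such that $\Lambda(\beta_k,m)=d_km_k$ for all $m\in\Z^N$, where $d_1,\dots,d_n$ are positive integers called the \emph{symmetrizers}. The \emph{quantum torus} is the $\Z[\nu^{\pm1}]$-algebra with basis $(X^m)_{m\in\Z^N}$ and product $X^mX^{m'}=\nu^{\Lambda(m,m')}X^{m+m'}$. Mutation in direction $k$ replaces $X^{e_k}$ by
$$X^{-e_k+[\beta_k]_+}+X^{-e_k+[-\beta_k]_+}$$
and produces a new quantum torus with the same symmetrizers. The \emph{quantum cluster monomials} are the basis elements with $m_1,\dots,m_n\ge0$ in all the tori obtained by iterated mutation. Each of them belongs to each of these tori \cite{BZ}. They are particular \emph{quantum theta functions}, whose definition is recalled in Section \ref{section:background}. Our main result is the following.

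\begin{theoremmain}
Assume that $\{d_1,\dots,d_n\}\subset\{b,bd\}$, where $d$ is a squarefree integer with no prime factor less than $10^4$. Then:
\begin{enumerate}
\item the expansion of any quantum cluster monomial in any cluster has coefficients in $\N[\nu^{\pm1}]$;
\item the coefficients and the structure constants of the quantum theta functions belong to $\N[\nu^{\pm1}]$.
\end{enumerate}
\end{theoremmain}

The integer $d$ may have any number of prime factors. We do not assume that $\widetilde B$ is acyclic, that it has a reddening sequence, or that it can be unfolded.

\subsection*{The positivity conjecture for quantum cluster algebras}
Dupont \cite{Dup} obtained classical positivity in rank two by folding a complete bipartite quiver. The classical conjecture was later settled by Lee--Schiffler \cite{LS} for skew-symmetric matrices and by Gross--Hacking--Keel--Kontsevich \cite{GHKK} for skew-symmetrizable ones. Its quantum form reads as follows.

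\begin{conj}[\cite{BZ}]\label{conj}
In any quantum cluster algebra, the expansion of a quantum cluster variable in a cluster has coefficients in $\N[\nu^{\pm1}]$.
\end{conj}

For equal symmetrizers this is a theorem of Davison \cite{Dav}, extended to theta functions by Davison--Mandel \cite{DMa}. For unequal symmetrizers it holds in rank two \cite{Rup} and for unpunctured orbifolds \cite{Hua}. Tang \cite{Tan2} recently deduced the rank three case from an announced theorem on acyclic seeds.

For theta functions, some hypothesis on the symmetrizers is necessary, since negative coefficients occur for $\{d_1,d_2\}=\{2,3\}$ \cite{LLRZ1,CFM,Nak}. Lee--Li--Rupel--Zelevinsky \cite{LLRZ2} conjectured that the rank two quantum greedy basis is positive when one symmetrizer divides the other, and Tang \cite{Tan1} proved this. Theorem \ref{theorem:main} gives the corresponding statement in all ranks, for the ratios $d$ indicated.

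We do not prove Conjecture \ref{conj} in general, and we do not reach all integers $d$. The two restrictions on $d$ come from the method, and the constant $10^4$ is not optimized.

\subsection*{Organization of the paper}
As in \cite{GHKK,DMa}, we look for a class of wall functions which is stable under the collision of two walls. Here collisions create walls attached to all the divisors of $d$, and incomparable divisors are precisely the source of negative coefficients. We show that such walls always carry a long quantum integer as a factor, which absorbs the negative terms. Determinant representations threaten to destroy this factor. We control them by folding complete bipartite quivers, the quivers of \cite{Dup}, by cyclic groups of prime order.

Section \ref{section:background} contains the background on scattering diagrams. In Section \ref{section:cones} we introduce our class of wall functions. Section \ref{section:folding} is devoted to folding, and the main result is proved in Section \ref{section:walls}.

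\section{Scattering diagrams and bipartite quivers}\label{section:background}

Throughout, $d$ is as in Theorem \ref{theorem:main}. By \cite{DMa} we may assume $d>1$. We fix a prime $K$ with $2d/3<K<d$, which exists by \cite{Nag}. Thus $d$ is odd and prime to $K$, and
\begin{equation}\label{eq:room}
K>6600\,s\quad\text{for every proper divisor $s$ of $d$.}
\end{equation}
Put $t=\nu^b$, $q=t^2$, $\delta_k=d_k/b\in\{1,d\}$ and
$$\{a\}=t^{-a}-t^a,\qquad [a]_s=\frac{\{as\}}{\{s\}},\qquad [a]=[a]_1,\qquad (a)=1+q+\dots+q^{a-1}.$$
Fractions are expanded in increasing powers. A Laurent polynomial is \emph{positive} if its coefficients lie in $\N$, and inequalities are coefficientwise. When a positive Laurent polynomial is the argument of a symmetric function, it stands for the alphabet of its monomials. The operator $\psi^k$ raises all variables to the $k$-th power.

\subsection{Quantum scattering diagrams}
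For $\gamma,\gamma'\in\N^n$ and $m\in\R^N$, set
$$\langle\gamma,m\rangle=\sum_k\delta_k\gamma_km_k,\qquad \omega(\gamma,\gamma')=\langle\gamma,\widetilde B\gamma'\rangle,\qquad y^\gamma=X^{\widetilde B\gamma}.$$
Then $y^\gamma y^{\gamma'}=t^{\omega(\gamma,\gamma')}y^{\gamma+\gamma'}$ and $y^\gamma X^m=q^{\langle\gamma,m\rangle}X^my^\gamma$. We complete with respect to the \emph{degree} $\sum_k\gamma_k$. Let $\eta:\Z^n\to\{\pm1\}$ be the function with $\eta(e_k)=-1$ and $\eta(\gamma+\gamma')=(-1)^{\omega(\gamma,\gamma')}\eta(\gamma)\eta(\gamma')$. For a Laurent series $h=\sum h_jt^j$, put
$$\E(h,\gamma)=\prod_j(1-t^jy^\gamma)^{-h_j}\ \text{ if }\eta(\gamma)=1,\qquad \E(h,\gamma)=\prod_j(1+t^jy^\gamma)^{h_j}\ \text{ if }\eta(\gamma)=-1.$$
The elements $Y^\gamma=\eta(\gamma)y^\gamma$ multiply with $-t$ in place of $t$. We have
$$\E(h,\gamma)=\Exp\big(\eta(\gamma)hY^\gamma\big),\qquad\text{where }\ \Exp(hY^\gamma)=\exp\sum_{k\ge1}\tfrac1k\psi^k(h)Y^{k\gamma}.$$

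A \emph{wall} is a convex cone of codimension one in some $\gamma^\perp\subset\R^N$, together with a series $f$ in $y^\gamma$. It is \emph{incoming} if it contains $\widetilde B\gamma$. Crossing it towards the side $\langle\gamma,\cdot\rangle>0$ acts by $x\mapsto fxf^{-1}$. Up to equivalence, there is a unique consistent scattering diagram $\mathfrak D$ whose incoming walls are the hyperplanes $e_k^\perp$ with functions $\E(1/\{\delta_k\},e_k)$; see \cite{KS}, \cite[Theorem 1.21]{GHKK} and \cite{Nak}.

For $m\in\Z^N$ and a generic point $\theta$, the \emph{quantum theta function} $\vartheta_{m,\theta}$ is the sum of the final monomials of the broken lines with initial exponent $m$ and endpoint $\theta$. At a wall, the monomial $X^{m'}$ carried by a broken line is replaced by a term of
\begin{equation}\label{eq:bend}
f^{-1}X^{m'}f\ \text{ if }\langle\gamma,m'\rangle>0,\qquad fX^{m'}f^{-1}\ \text{ if }\langle\gamma,m'\rangle<0.
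\end{equation}

\begin{theorem}[{\cite[\S2]{Man}}]\label{theorem:theta}
As $\theta$ varies, the series $\vartheta_{m,\theta}$ are related by the wall-crossings of $\mathfrak D$. The coefficient of $\vartheta_m$ in $\vartheta_{m'}\vartheta_{m''}$ is the coefficient of $X^m$ in $\vartheta_{m',\theta}\vartheta_{m'',\theta}$, for $\theta$ generic and close enough to $m$.
\end{theorem}

\subsection{The collision of two walls}
We need a two-sided form of the Schur positivity of \cite{Tan1}. As there, the symmetric group actions are obtained by adding loops to the quiver.

\begin{prop}\label{prop:schur}
Let $\omega(\gamma,\gamma')=rL$ with $r\ge1$ and $L$ odd, and put $v=t^L$. For alphabets $A,A'$ we have
$$\E\Big(\frac{A'}{\{L\}},\gamma'\Big)\,\E\Big(\frac A{\{L\}},\gamma\Big)=\prod_{a'/a\ \mathrm{increasing}}\E\Big(\frac{\Theta_{a,a'}(A,A';v)}{\{L\}},\,a\gamma+a'\gamma'\Big).$$
Here $\Theta_{a,a'}$ depends only on $r,\eta(\gamma),\eta(\gamma')$. It is a finite sum of terms $v^js_\lambda(A)s_{\lambda'}(A')$ with $|\lambda|=a$, $|\lambda'|=a'$, and all $j$ of the same parity. The only nonzero $\Theta_{a,a'}$ with $aa'=0$ are $\Theta_{1,0}=A$ and $\Theta_{0,1}=A'$.
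\end{prop}

\begin{proof}
Consider the quiver with $a$ sources, $a'$ sinks and $r$ arrows from each source to each sink. Let $\mathfrak M_{a,a'}$ be the stack of its representations with all dimensions one. Let $\mathfrak M_{a,a'}^{ss}$ be the open substack where no subrepresentation has a larger ratio of sources to sinks, and let $M_{a,a'}$ be its coarse moduli space. The group $\mathfrak S_a\times\mathfrak S_{a'}$ acts on these spaces. Write $\mathrm{ch}$ for the Frobenius characteristic in $A,A'$, with cohomological degree recorded by $v$, and put
$$F(\mathfrak M)=(-1)^{raa'}v^{a+a'-raa'}\,\mathrm{ch}\,H^*(\mathfrak M).$$
Since $H^*(\mathfrak M_{a,a'})$ is a polynomial ring in $a+a'$ permuted variables,
$$\Exp\big(A'Y^{\gamma'}/\{L\}\big)\Exp\big(AY^\gamma/\{L\}\big)=\sum F(\mathfrak M_{a,a'})Y^{a\gamma+a'\gamma'}.$$
The Harder--Narasimhan stratification is equivariantly perfect, and the group permutes its strata. A stratum of type $(a_i,a_i')_i$ has codimension $r\sum_{i<j}a_ia'_j$. Hence, as in \cite{Rei}, this series is the ordered product over all slopes of the series $\sum F(\mathfrak M^{ss}_{a,a'})Y^{a\gamma+a'\gamma'}$.

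Now take the quiver with two vertices, $r$ arrows from the first to the second, and one loop at each. Its Euler form is symmetric on each slope. By \cite[Theorem A]{DMe} and the decomposition theorem, the direct image of the intersection complex of its semistable stack on the coarse moduli space is the graded symmetric algebra, for direct sum, on $\mathrm{IC}\otimes H^*(B\C^*)[-1]$. Here $\mathrm{IC}$ is the intersection complex of the closure of the stable locus. Push this forward along the characteristic polynomials of the two loops, and restrict to polynomials with simple roots. The fibres there are $\mathfrak M^{ss}_{a,a'}$ and $M_{a,a'}$, and the monodromy is the action of $\mathfrak S_a\times\mathfrak S_{a'}$. So the series of a given slope equals
$$\prod\Exp\big((-1)^{raa'}\Psi_{a,a'}Y^{a\gamma+a'\gamma'}/\{L\}\big).$$
Here $\Psi_{a,a'}=v^{-\dim M_{a,a'}}\mathrm{ch}\,IH^*(M_{a,a'})$ if stable points exist, and $\Psi_{a,a'}=0$ otherwise. The projective toric variety $M_{a,a'}$ has no odd intersection cohomology.

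Finally, substitute $\eta(\gamma)A$ and $\eta(\gamma')A'$ plethystically for $A$ and $A'$. We conclude using $s_\lambda(-A)=(-1)^{|\lambda|}s_{\lambda^T}(A)$ and $\eta(a\gamma+a'\gamma')=(-1)^{raa'}\eta(\gamma)^a\eta(\gamma')^{a'}$.
\end{proof}

\section{Cones of positive series}\label{section:cones}

\subsection{Principal specializations}
For a prime $p$, let $\mu_p$ be the alphabet of $p$-th roots of unity. We use two results of Littlewood \cite[I.3, Ex.~17 and I.5, Ex.~24]{Mac}. First, $s_\lambda(\mu_p)\in\{0,\pm1\}$, and it vanishes unless $p$ divides $|\lambda|$. Second, the sign of a nonzero coefficient of $s_\lambda$ in $\psi^ps_\kappa$ depends only on $\lambda$.

Let $\ell\ge5$ be odd, and let $M$ be a polynomial representation of $\GL_\ell$ of degree $a$. We write $M[\ell]$ for its character at the alphabet $[\ell]$. Restricting to a principal $\lsl_2$ gives $M[\ell]=\sum_{J\ge0}c_J[2J+1]$ with $c_J\in\N$. If $\ell$ is prime, $\eps(M)$ denotes the value of the character at $\mu_\ell$. The next lemma is the unimodality argument of \cite[\S10]{RSW}, which is also used in \cite{Tan1}.

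\begin{lem}\label{lem:division}
Define $\rho_M$ in either of the following two situations.
\begin{enumerate}
\item If $e=\gcd(\ell,a)<\ell$, by $M[\ell]=[\ell/e]_e\,\rho_M$.
\item If $\ell$ is prime, by $M[\ell]=[\ell]\rho_M+\eps(M)$. In this case put $e=1$.
\end{enumerate}
Then $\rho_M$ is positive and invariant under $q\mapsto q^{-1}$. For $i\le1$, its coefficient of $q^i$ is
\begin{equation}\label{eq:rho}
\sum_{k\ge0}\ \sum_{0\le j<e}c_{(\ell-e)/2+k\ell+j-i}.
\end{equation}
In case (2), its coefficients of $q^{\pm(\ell-1)/2}$ are at least $-\eps(M)$.
\end{lem}

\begin{proof}
If $q^\ell=1$, multiplication by $q$ permutes the alphabet $[\ell]$, so $M[\ell]$ vanishes unless $q^a=1$. If moreover $\ell$ is prime and $q\ne1$, this alphabet is $\mu_\ell$. Hence $\rho_M$ is a symmetric Laurent polynomial. Expanding $1/[\ell/e]_e=q^{(\ell-e)/2}(1-q^e)/(1-q^\ell)$ gives \eqref{eq:rho} for all $i<(\ell-e)/2$. In case (2), for $i=(\ell-1)/2$, it gives \eqref{eq:rho} minus $\eps(M)$.
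\end{proof}

\begin{lem}\label{lem:adjoint}
Let $M_0$ and $M_\ad$ be the multiplicity spaces of the trivial and adjoint representations of $\SL_K$ in $V=S_\lambda(\C^K\otimes\C^\ell)$. In both situations of Lemma \ref{lem:division}, we have $\rho_{M_0}\le[3]\,\rho_{M_\ad}$.
\end{lem}

\begin{proof}
If $\dim V\le1$ then $\rho_{M_0}=0$, so assume $\dim V>1$. Let $\mathfrak s\subset\mathfrak{gl}_\ell$ be a principal $\lsl_2$. The action gives an $\mathfrak s$-linear map
$$M_0\longrightarrow\mathrm{Hom}_{\SL_K}(\lsl_K\otimes\mathfrak s,V)=M_\ad\otimes\mathfrak s^*.$$
Its kernel is killed by $\lsl_K\otimes(\C\oplus\mathfrak s)$. This subspace generates $\lsl_{K\ell}$, because $[E_{12}\otimes x,E_{23}\otimes x']=E_{13}\otimes xx'$ and $\mathfrak s$ generates the associative algebra $\mathrm{End}(\C^\ell)$. So the map is injective. Therefore $c_J(M_0)\le(c_{J-1}+c_J+c_{J+1})(M_\ad)$, and we apply \eqref{eq:rho} and symmetry.
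\end{proof}

\subsection{The cones $\KK_g$}

\begin{defi}
Put $\alpha_1=1/\{1\}$ and $\alpha_d=1/\{d\}$. For the other divisors $s$ of $d$, put $\alpha_s=[K]/\{s\}$. For $g\mid d$, let
$$\KK_g=\sum_{s\mid g}\N[t^{\pm1}]\,\alpha_s.$$
\end{defi}

If $h\in\KK_g$, then $\{g\}h$ is positive. We have $\KK_d=\N[t^{\pm1}]/\{d\}$. For a proper divisor $g$ of $d$, we have
$$\KK_g=\PP_g/\{g\},\qquad\text{where }\ \PP_g=\N[t^{\pm1}]\,[K]+\N[t^{\pm1}]\,[g].$$
The equation $(1-q)f=(1-q^K)P+(1-q^g)Q$ in the unknowns $P,Q\ge0$ is a network flow problem. So, to prove that an integral Laurent polynomial lies in $\PP_g$, we may use nonnegative real coefficients.

The following lemma says that nontrivial characters of $\SL_K$ lie in $\PP_g$, and that those of $\mathrm{PSL}_K$ do so with room to spare.

\begin{lem}\label{lem:absorb}
Let $g$ be a proper divisor of $d$ and $\chi$ a nontrivial irreducible character of $\SL_K$. Then $\chi[K]\in\PP_g$.

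Assume that the centre acts trivially in $\chi$. Let $W\in\N[q^{\pm1}]$ have exponents in $[-K/30,K/30]$ and satisfy $W(1)\le200$. Let $u,z$ be positive with $z\,[g]\le Wu\,[g]$, and let $z_0$ be integral with $-z\le z_0\le z$. Then both
$$\chi[K]\,u+z_0\qquad\text{and}\qquad\chi[K]\,u+z_0-z\,[g]^2$$
belong to $\PP_g$.
\end{lem}

\begin{proof}
Write $\chi[K]=[K]\rho+\eps$ as in Lemma \ref{lem:division}. If the centre acts nontrivially, then $\eps=0$ and we are done. Assume that it acts trivially.

\emph{Step 1: many $c_J$ are nonzero.} For a dominant weight $\beta$, let $\Delta(\beta)$ be the set of depths at which $V(\beta)$ has a highest weight vector for the principal $\lsl_2$. It contains $0$. The ring $\bigoplus V(\beta)$ with the Cartan product is a domain, so $\Delta(\beta)\subset\Delta(\beta+\beta')$ for $\beta'$ dominant.

Up to duality, the highest weight of $\chi$ is $\beta+\beta'$, where $\beta'$ is dominant and $\beta$ is one of
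$$\varpi_i\ (3\le i<K/2),\qquad\varpi_i+\varpi_{K-j}\ (i,j\in\{1,2\}),\qquad3\varpi_1,\qquad2\varpi_2.$$
Indeed, if the first two possibilities fail, that weight is $x\varpi_1+x'\varpi_2$ with $x+2x'\ge K$. By Weyl's formula, the depth generating function of $V(\beta)$ agrees in degrees $<K/2$ with $\prod(1-q^h)^{-1}$. Here $h$ runs over the hook lengths of $\beta$, or over $1,\dots,i,1,\dots,j$ in the second case. These numbers include $1,1$ or $1,2,3$. Multiplying by $1-q$ shows that $\Delta(\beta)$ contains all $k$ with $2\le k<K/2$. Thus $c_J\ge1$ for $(K-3)/2$ consecutive values of $J$.

For $-K<y<0$, formula \eqref{eq:rho} shows that $[K]\rho$ contains the summand $q^y(K)$ with multiplicity $\sum_{J\equiv-y\ (K)}c_J$. Hence it contains $q^y(K)$ for at least $K/8$ consecutive values of $y$ in $[-0.9K,-0.1K]$. So $\chi[K]-\eps$ is the sum of an element of $\PP_g$ and at least $K/(8g)-1\ge804$ \emph{blocks} $q^y(g)(K)$, with $y$ in this range.

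\emph{Step 2: one block.} Let $|j|\le K/20$, $|c|\le1$ and $0\le c'\le1$. We claim that
\begin{equation}\label{eq:block}
4q^y(g)(K)+cq^j-c'q^j[g]^2\in\R_{\ge0}\PP_g.
\end{equation}
After a shift, we may take $y=0$ and $g\le j<K$. Choose $0\le k<g$ with $kK\equiv1\bmod g$, and put $P=\sum_{i<k}q^{(j+iK)\bmod g}$. Then $P\le(g)$, and $q^j=(K)P+(g)Q$ for a polynomial $Q$ of degree $<K$. Since
$$Q=\frac{(1-q)q^j}{1-q^g}-\frac{(1-q^K)P}{1-q^g},$$
the coefficients of $Q$ lie in $[-2,2]$. The left side of \eqref{eq:block} is
$$(K)\big((g)+cP\big)+(g)\big(2(K)+cQ\big)+(g)\big((K)-c'q^{j-g+1}(g)\big),$$
which proves the claim.

Four blocks absorb $\eps$. The remaining blocks absorb any nonnegative combination, of total weight at most $200$, of the terms $cq^j-c'q^j[g]^2$.

\emph{Step 3: distributing $z$.} View $[g]/g$ as a probability distribution on exponents, and write $u=\sum u_kt^k$. The inequality $z[g]\le Wu[g]$ lets us transport the mass of $z$ into that of $Wu$, moving $q$-exponents by less than $g$. Hence $z=\sum t^kz_{(k)}$, where $z_{(k)}\in\R_{\ge0}[q^{\pm1}]$ has exponents in $[-K/20,K/20]$ and $z_{(k)}(1)\le200u_k$. Split $z_0$ in the same proportions and apply Step 2 to each $u_kt^k\chi[K]$.
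\end{proof}

The factor $[K]$ is there to make the next lemma true.

\begin{lem}\label{lem:product}
If $g,g'$ are proper divisors of $d$ and $L$ is a common multiple of them, then $\{L\}\,\KK_g\,\KK_{g'}\subset\KK_{\gcd(g,g')}$.
\end{lem}

\begin{proof}
It suffices to treat $\{L\}\alpha_s\alpha_{s'}$ with $1<s\le s'<d$ and $L=\lcm(s,s')$. Let $e=\gcd(s,s')$ and $\Sigma=\sum_{i\in\N s+\N s'}q^i$. Then
$$\Phi=(1-q^e)\Sigma=\frac{(1-q^e)(1-q^L)}{(1-q^s)(1-q^{s'})}$$
is a palindromic polynomial in $q^e$, of degree $C=L-s-s'+e<d$ in $q$, with $\Phi(1)=1$. We must show that $(K)^2\Phi\in\PP_e$.

Choose $0<k<2e$ with $k\equiv K\bmod2e$. Then $c=(K-k+C)/2$ is a multiple of $e$. So $(K)^2\Phi=q^c(k)(K)+(e)Q$, where
$$Q=(1-q^K)\Big((K)\Sigma-\frac{q^c(k)}{1-q^e}\Big)$$
is a palindromic polynomial with centre below $K+C/2$. It remains to check that its coefficients $Q_i$ are nonnegative for $i\le K+C/2$.

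Let $S(i)$ be the number of elements of $\N s+\N s'$ not exceeding $i$. For $i\le K+C/2$ we have $Q_i\ge S(i)-2S(i-K)-2$, and the last term can be omitted if $i<c$. This settles $i<K$, because $c\ge s$. For $x\ge0$, translating by a multiple of $s$ gives $S(2x+s)\ge2S(x)$, whence $S(2x+3s)\ge2S(x)+2$. Take $x=i-K$. Then $i\ge2x+3s$, since $K\ge C/2+3s$.
\end{proof}

\subsection{Schur functors of the generators}

\begin{lem}\label{lem:schur}
Let $s\mid L\mid d$, and let $\lambda$ be a partition of $a$ such that $g=\gcd(L,as)<L$. Then $s_\lambda(\{L\}\alpha_s)/\{L\}\in\KK_g$ in each of the following cases:
\begin{enumerate}
\item $s>1$;
\item $s=1$ and $L=d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Here $\{L\}\alpha_s=[K][\ell]_s$ with $\ell=L/s>1$. Decompose $S_\lambda(\C^K\otimes\C^\ell)=\bigoplus\chi\otimes M_\chi$ under $\SL_K\times\GL_\ell$. By Lemma \ref{lem:division}(1), our series is
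$$\frac1{\{g\}}\sum_\chi\chi[K]\,\rho_{M_\chi}(q^s).$$
By Lemma \ref{lem:absorb}, the terms with $\chi\ne1$ lie in $\PP_g$. By Lemmas \ref{lem:adjoint} and \ref{lem:absorb}, with $W=[3]_s$, so does the sum of the trivial and adjoint terms.

(2) Let $R_0=\C[c_1,\dots,c_d]$ with $\deg c_k=k$. Put $\varphi=x^d+\sum c_kx^{d-k}$ and $R_1=R_0[x]/(\varphi)$. The graded $R_0$-module $M=S_\lambda(R_1)$ is free, with Hilbert series
$$s_\lambda(1,q,\dots,q^{d-1})\Big/\prod_{k\le d}(1-q^k).$$
It is a Cohen--Macaulay module over $R=(R_1^{\otimes a})^{\mathfrak S_a}$, the tensor product being over $R_0$. A point of $\mathrm{Spec}\,R$ is a polynomial $\varphi$ together with a multiset of $a$ of its roots. Let $p_j\in R$ be the power sums of this multiset.

Stratify $\mathrm{Spec}\,R$ by the set $I\subset\{1,\dots,d\}$ of degrees in which some homogeneous element of $R$ does not vanish. The set $I$ is closed under sums not exceeding $d$. Since $R$ is finite over $R_0$, the stratum of $I$ has dimension at most $|I|$.

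\emph{Claim: if $d\in I$ and the stratum has dimension $|I|$, then $g\in I$; if also $K\in I$, then $1\in I$.}

A component of the closure of the stratum maps onto the subspace $\{c_k=0,\ k\notin I\}$. Near $\varphi=x^d-1$, it contains a sheet on which the roots $x_i$ have constant multiplicities $n_i$. At that point, define $p_j=\sum n_ix_i^j$ for all $j\in\Z$. Then
$$\partial p_j/\partial c_k=-(j/d)\,p_{j-k}.$$
The set $T=\{j\in\Z:p_j\ne0\}$ is symmetric and $d$-periodic. On our sheet, $p_j$ vanishes identically for $j\in\{1,\dots,d\}\setminus I$. Hence $k\in I$, $j-k\in T$ and $1\le j\le d$ imply $j\in I$.

So the indicator word of $I$ has periods $j$ and $d-j$ for every $j\in T$ with $0<j<d$. Such a $j$ exists, since $d\nmid a$ forces the $n_i$ to be unequal. By the theorem of Fine and Wilf \cite{FW}, the word has period $\sigma=\gcd T$, a proper divisor of $d$. The multiplicities are invariant under rotation by $\sigma$-th roots of unity, so $\sigma\mid g$. As $d\in I$, we get $g\in I$. Moreover, the residues of $I$ form a subgroup of $\Z/\sigma$, and this subgroup is everything if $K\in I$. The claim follows.

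Choose generic homogeneous elements of $R$, one in each degree $k<d$ with $k\ne K$, and one more in degree $1$. On a stratum, each of those whose degree lies in $I$ lowers the dimension. There are $|I\setminus\{K,d\}|$ of them, or $d-1$ if $1\in I$. By the claim, their common zero locus has dimension at most one, and each of its one-dimensional components has $K\in I$ or $g\in I$.

These $d-1$ elements therefore form a regular sequence on $M$, and the quotient $\bar M$ is Cohen--Macaulay of dimension one, or zero. Let $\bar M'\subset\bar M$ be the torsion submodule for a generic element of degree $K$. Then $\bar M/\bar M'$ is finite and free over the polynomial ring in that element. Likewise $\bar M'$ is finite and free over the polynomial ring in a generic element of degree $g$. Hence
$$\frac{s_\lambda(1,q,\dots,q^{d-1})}{1-q^d}=(K)\,\mathrm{Hilb}(\bar M)=\frac P{1-q}+\frac{(K)\,Q}{1-q^g}$$
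with $P$ and $Q$ positive.
\end{proof}

\section{Folding bipartite quivers}\label{section:folding}

Lemma \ref{lem:schur} handles the Schur summands of $\Theta_{a,a'}$ one at a time. This is not always possible: a product of two determinants specializes to a monomial, and $1/\{L\}\notin\KK_L$ for $1<L<d$. We now compare the multiplicities of different summands. We keep the notation of Proposition \ref{prop:schur} and treat $v$ as an independent variable. Everything below also holds with the two alphabets interchanged.

\subsection{The folding congruence}

\begin{lem}\label{lem:fold}
Let $p$ be an odd prime dividing $a'$, and let $U$ be an alphabet. Modulo series in $v^p$, we have
$$\frac{\Theta_{a,a'}(A,\mu_pU;v)}{v^{-1}-v}\equiv\frac{\Theta_{a,a'/p}(A\,[p]_L,\psi^pU;v^p)}{v^{-p}-v^p}.$$
\end{lem}

\begin{proof}
We have
$$\E(\mu_pU/\{L\},\gamma')=\E(\psi^pU/\{pL\},p\gamma'),\qquad\E(A/\{L\},\gamma)=\E(A[p]_L/\{pL\},\gamma).$$
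Also $\omega(\gamma,p\gamma')=r\cdot pL$ and $\eta(p\gamma')=\eta(\gamma')$. So Proposition \ref{prop:schur} gives two factorizations of the same product, and they must agree on each slope. Compare the coefficients of $Y^{a\gamma+a'\gamma'}$ in their logarithms. These are sums over $k$ of terms obtained by applying $\psi^k$. The terms with $p\mid k$ are series in $v^p$. For $p\nmid k$, the operator $\psi^k$ fixes $\mu_p$ and preserves series in $v^p$. The result follows by induction on $a+a'$.
\end{proof}

\begin{prop}\label{prop:middle}
Let $s,s'>1$ divide $d$, with $L=\lcm(s,s')<d$. Then
$$\Theta_{a,a'}(\{L\}\alpha_s,\{L\}\alpha_{s'};t^L)/\{L\}\in\KK_L.$$
\end{prop}

\begin{proof}
The alphabets are $[K]U$ and $[K]U'$, with $U,U'$ positive. Decompose
$$\Theta_{a,a'}=\sum\chi\chi'\,\Theta^{\chi,\chi'}(U,U';v)$$
under $\SL_K\times\SL_K$. By Lemma \ref{lem:absorb}, only $\Theta^{1,1}$ needs attention, so we may assume that $K$ divides $a$ and $a'$.

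Keep $U,U'$ generic, and evaluate both groups at $\mu_K$. This gives $\Pi=\sum\eps(\chi)\eps(\chi')\Theta^{\chi,\chi'}$. A symmetric function of $\mu_KU[K]_L$ involves only powers of $v^K$. So, by Lemma \ref{lem:fold} with $p=K$, the series $\Pi/(v^{-1}-v)$ involves only powers of $v^K$. Each coefficient $\Pi_j$ of $v^j$ is therefore $0$, $-\Pi_{j-2}$ or $-\Pi_{j+2}$. Hence
$$\Theta^{1,1}\le(v^{-2}+1+v^2)\sum_{(\chi,\chi')\ne(1,1)}\Theta^{\chi,\chi'}.$$
Specialize, and split $\Theta^{1,1}$ according to this bound. If, say, $\chi\ne1$, Lemma \ref{lem:absorb} absorbs the corresponding piece, with $W=[3]_L$ and $u=\chi'[K]\,\Theta^{\chi,\chi'}\ge\Theta^{\chi,\chi'}$.
\end{proof}

\subsection{Removing one prime at a time}
Let $s=p_1\cdots p_l$ divide $d$, and put $s_k=p_{k+1}\cdots p_l$. The group $H=\prod_k\SL_{p_k}$ acts on $\C^s=\bigotimes_k\C^{p_k}$. Let $R(H)$ be its representation ring. For $V\in R(H)[v^{\pm1}]$, let $V(t)$ be obtained by evaluating the $k$-th factor at $[p_k]_{s_k}$ and setting $v=t^s$. Note that $\prod_k[p_k]_{s_k}=[s]$. For a prime $p\mid s$, evaluating the factor $\SL_p$ at $\mu_p$ defines an idempotent endomorphism $\eps_p$ of $R(H)$.

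\begin{lem}\label{lem:free}
Let $V\in R(H)[v^{\pm1}]$ have nonnegative multiplicities, and exponents of $v$ of constant parity. Assume that, for each prime $p\mid s$, all the exponents and all the weights occurring in $\eps_pV/(v^{-1}-v)$ are divisible by $p$. Then $V(t)/\{s\}\in\KK_1$.
\end{lem}

\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. Let $p=p_1$, write $v=w^p$, and evaluate the first factor at the alphabet $w^{1-p}+w^{3-p}+\dots+w^{p-1}$. Put $\Gamma=\sum\Gamma_ev^e=\eps_pV/(v^{-1}-v)$. By Lemma \ref{lem:division}(2), we have $V/(v^{-1}-v)=V'/(w^{-1}-w)$, where
$$V'=\sum_jv^j\rho_{V_j}(w^2)+(w^{-1}-w)\Gamma.$$

Fix an irreducible character of the other factors and take its multiplicity everywhere. If $\Gamma_e\ne0$, then $p\mid e$, so $\Gamma_{e\pm2}=0$. Thus $\eps_pV_{e-1}=\Gamma_e$ and $\eps_pV_{e+1}=-\Gamma_e$. In particular $\Gamma$ is a Laurent polynomial. By the last assertion of Lemma \ref{lem:division}, the term $j=e-1$ contributes at least $-\Gamma_e$ to the coefficient of $w^{pe-1}$. Similarly, the term $j=e+1$ contributes at least $\Gamma_e$ to the coefficient of $w^{pe+1}$. So $V'$ has nonnegative multiplicities.

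For the other primes $p'$, the series $\eps_{p'}V'/(w^{-1}-w)$ is a specialization of $\eps_{p'}V/(v^{-1}-v)$. It therefore satisfies the hypothesis, and induction applies.
\end{proof}

\begin{prop}\label{prop:short}
Let $s$ divide $d$, with $1<s<d$, and let $g=\gcd(s,a')$. Then
$$\Theta_{a,a'}([K],[s];t^s)/\{s\}\in\KK_g.$$
\end{prop}

\begin{proof}
Order the primes of $s$ so that those dividing $g$ come last. Decompose $\Theta_{a,a'}=\sum\chi\,\Theta^\chi$ under $\SL_K\times H$. Since $s$ is squarefree, a prime $p\mid s/g$ does not divide $a'$. So the centre of $\SL_p$ acts nontrivially in all the representations of $H$ considered below, and $\eps_p$ kills them. By Lemma \ref{lem:division}, the linear map
$$V\longmapsto\overline V=V(t)/[s/g]_g$$
sends these representations to positive Laurent polynomials. We must show that $\sum\chi[K]\,\overline{\Theta^\chi}\in\PP_g$. Put $D=\Theta^1$ and $E=\Theta^\ad$. By Lemma \ref{lem:absorb}, it suffices to prove
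\begin{equation}\label{eq:goal}
\overline D+\ad[K]\,\overline E\in\PP_g.
\end{equation}
We shall correct $D$ so that Lemma \ref{lem:free} applies, and bound the correction in terms of $E$.

For $V=\sum V_jv^j$, let $V_{<e}=\sum_{j<e}V_j$. We always take $e$ of the parity opposite to the exponents of $\Theta_{a,a'}$, so $V_{<e}$ is the coefficient of $v^e$ in $V/(v^{-1}-v)$. We write $|V|$ for the result of replacing all multiplicities of irreducibles by their absolute values.

\emph{Step 1: the traces of $D$.} Let $p\mid g$ be prime and write $\C^s=\C^p\otimes U$. The right side of Lemma \ref{lem:fold} is a sum of terms
$$v^{pj}s_\lambda(A[p]_s)\,s_\kappa(\psi^pU)/(v^{-p}-v^p).$$
Take the trivial and adjoint components in $A$ and apply Lemma \ref{lem:division}(2). The constants $\eps$ contribute only series in $v^p$. We obtain $G_p$ and $G_p'$, which are combinations of the $s_\kappa(\psi^pU)$ with coefficients in $\N[v^{\pm1}]$, such that
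\begin{equation}\label{eq:good}
\eps_pD_{<e}=(G_p)_{<e},\qquad\eps_pE_{<e}=(G'_p)_{<e}\qquad\text{whenever }p\nmid e.
\end{equation}
By Lemma \ref{lem:adjoint}, these coefficients satisfy $G_p\le(v^{-2}+1+v^2)G'_p$.

By Littlewood's sign rule, no cancellation occurs when such combinations are expanded in the Schur functions of $U$. Each exponent $j$ lies between two values $e<e'$ prime to $p$ with $e'-e\le4$. So \eqref{eq:good} gives $|G'_{p,j}|\le\sum_{|i-j|\le2}E^{(p)}_i$, where $E^{(p)}$ is obtained from $E$ by replacing every irreducible character of $\SL_p$ by $1$. Therefore
\begin{equation}\label{eq:G}
|G_{p,j}|\le3\sum_{|i-j|\le4}E_i^{(p)}.
\end{equation}
This holds for $\GL(U)$, hence also after restriction to $H$.

\emph{Step 2: the correction.} For a set $I$ of primes dividing $g$, consider the projector
$$\pi_I=\prod_{p\in I}\eps_p\prod_{p\mid g,\ p\notin I}(1-\eps_p).$$
For $I\ne\emptyset$, define $Z_I\in R(H)[v^{\pm1}]$ by
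$$(Z_I)_{<e}=\begin{cases}\pi_ID_{<e-2}&\text{if every $p\in I$ divides $e$,}\\ \pi_ID_{<e}&\text{otherwise.}\end{cases}$$
Put $Z=\sum_IZ_I$ and
$$V=D-Z+|Z|\prod_{p\mid g}\big(\C^p\otimes(\C^p)^*\big).$$
The last product contains the trivial representation, so $V$ has nonnegative multiplicities.

For $p\mid g$, the map $\eps_p$ kills this product, so $\eps_pV=\sum_{I\ni p}(\pi_ID-Z_I)$. Hence $\eps_pV_{<e}=0$ for $p\nmid e$. The weights of $\eps_pV$ are divisible by $p$, because $\eps_pD$ is a function of $\psi^pU$. Lemma \ref{lem:free} now gives $\overline V\in\N[t^{\pm1}][g]$. Setting $z=\overline{|Z|}$, we have
\begin{equation}\label{eq:D}
\overline D=\overline V+\overline Z-z\,[g]^2,\qquad-z\le\overline Z\le z.
\end{equation}

\emph{Step 3: the size of the correction.} We have $Z_{I,j}=\pi_I(D_{<e}-D_{<e'})$ for some $e,e'\in\{j-3,j-1,j+1\}$, where $p\nmid e$ and $p'\nmid e'$ for some $p,p'\in I$. One of these three numbers is prime to both $p$ and $p'$. Passing through it and using \eqref{eq:good}, we get
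$$|Z_{I,j}|\le\sum_{i\in\{j-2,j\}}\big(|\pi_IG_{p,i}|+|\pi_IG_{p',i}|\big).$$
Let $E^+$ be obtained from $E$ by replacing each nontrivial irreducible character $\xi$ of each $\SL_p$, $p\mid g$, by $\xi+2$. Apply \eqref{eq:G} and sum over $I$. Since $|\eps_p\xi|\le1$ and $1-\eps_p$ kills the trivial character, we find
$$|Z_j|\le12\sum_{|i-j|\le6}E^+_i.$$

Each such $\xi$ has all the roots among its weights. Thus $\xi[p]\ge\sum_{0<|i|<p}(p-|i|)q^i$, and $\xi[p]\cdot[p]\ge\binom p2[p]$. Now $[g]$ is the product of the $[p_k]_{s_k}$ over $p_k\mid g$, and $\prod_{p\mid g}\big(1+2/\binom p2\big)\le2$. Hence $\overline{E^+}\,[g]\le2\overline E\,[g]$, and
$$z\,[g]\le W\,\overline E\,[g]\qquad\text{with }W=24\,[7]_s.$$
We have $W(1)=168$, and $3s\le K/30$ by \eqref{eq:room}. So \eqref{eq:goal} follows from \eqref{eq:D} and Lemma \ref{lem:absorb}.
\end{proof}

\section{Positivity of walls}\label{section:walls}

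\begin{defi}
A factor $\E(h,\gamma)$ is \emph{admissible} if $h\in\KK_g$ for some divisor $g$ of $d$ which divides all the integers $\delta_k\gamma_k$.
\end{defi}

The incoming walls of $\mathfrak D$ carry admissible factors. If $f=\E(h,\gamma)$ is admissible, then $g$ divides $\langle\gamma,m'\rangle$ for all $m'\in\Z^N$. So $\{|\langle\gamma,m'\rangle|\}\,h$ is positive, and the series \eqref{eq:bend} have coefficients in $\N[t^{\pm1}]$.

\begin{prop}\label{prop:two}
Let $\E(h,\gamma)$ and $\E(h',\gamma')$ be admissible, with $\omega(\gamma,\gamma')>0$. Assume that $h=t^j\alpha_s$ and $h'=t^{j'}\alpha_{s'}$, where $s$ divides all $\delta_k\gamma_k$ and $s'$ divides all $\delta_k\gamma'_k$. Then
$$\E(h',\gamma')\,\E(h,\gamma)=\prod_{a'/a\ \mathrm{increasing}}\E(h_{a,a'},a\gamma+a'\gamma'),$$
and all the factors on the right are admissible.
\end{prop}

\begin{proof}
The integer $L=\lcm(s,s')$ divides $\omega(\gamma,\gamma')$. By Proposition \ref{prop:schur}, up to a power of $t$,
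$$h_{a,a'}=\Theta_{a,a'}(\{L\}\alpha_s,\{L\}\alpha_{s'};t^L)/\{L\}.$$
It suffices to show that $h_{a,a'}\in\KK_g$ for $g=\gcd(L,as,a's')$ and $a,a'\ge1$. This is clear if $L=1$. If $1<L<d$ and one of $s,s'$ equals $1$, it is Proposition \ref{prop:short}.

In the remaining cases, Lemma \ref{lem:schur} applies to the first alphabet whenever $L\nmid as$, and to the second whenever $L\nmid a's'$. If it applies to both, we use Lemma \ref{lem:product} on each Schur summand. If it applies to exactly one, the other contributes a positive factor. If it applies to neither, then $g=L$. The claim is then clear for $L=d$, and it is Proposition \ref{prop:middle} for $L<d$.
\end{proof}

\begin{prop}\label{prop:walls}
For every $k$, the function of $\mathfrak D$ at a general point $\theta\in\gamma^\perp$ is a product of admissible factors, modulo terms of degree $>k$.
\end{prop}

\begin{proof}
First consider a finite product of admissible factors whose vectors lie in a plane on which $\omega\ne0$. We claim that, modulo degree $>k$, it can be rewritten as such a product with $\omega(\text{left},\text{right})\ge0$ for all pairs of factors. Split the factors into those of Proposition \ref{prop:two}, and exchange adjacent pairs which are in the wrong order. An exchange removes one inverted pair, of total degree $i$ say, and creates only inverted pairs of total degree $>i$. No factor is created if $i>k$. So the process terminates.

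We now argue by induction on $k$, moving along the half-line $\theta+\R_{\ge0}\widetilde B\gamma$ as in \cite{KS}. Far along it, only incoming walls contribute, so the statement holds there. The function changes only at finitely many points. Since $\theta$ is general, the walls through such a point have their normals in a plane containing $\gamma$, and $\omega\ne0$ on this plane.

Near that point, take two paths from the negative side of all these walls to their positive side, one displaced towards $\widetilde B\gamma$ and the other towards $-\widetilde B\gamma$. By consistency, their products agree. The first has $\omega(\text{left},\text{right})\le0$, and the second has $\omega(\text{left},\text{right})\ge0$.

In the first product, the factor in direction $\gamma$ is the one further along the half-line, so we may assume the statement for it. The other factors are products of admissible ones modulo degree $\ge k$. Their errors of degree $k$ are central modulo degree $>k$, and do not affect the direction $\gamma$. Reorder the first product as above. By uniqueness of ordered factorizations, the statement holds for the factor in direction $\gamma$ of the second product.
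\end{proof}

We can now prove the main result.

\begin{theorem}\label{theorem:main}
Assume that $\{d_1,\dots,d_n\}\subset\{b,bd\}$, where $d$ is a squarefree integer with no prime factor less than $10^4$. Then:
\begin{enumerate}
\item the expansion of any quantum cluster monomial in any cluster has coefficients in $\N[\nu^{\pm1}]$;
\item the coefficients and the structure constants of the quantum theta functions belong to $\N[\nu^{\pm1}]$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:walls}, every broken line has a positive coefficient. With Theorem \ref{theorem:theta}, this proves (2).

For (1), we check that quantum cluster monomials are theta functions. At $\nu=1$, the wall-crossings of $\mathfrak D$ specialize to those of the classical cluster scattering diagram, by uniqueness of the latter. By positivity, a nontrivial wall-crossing stays nontrivial. We recall three classical facts from \cite[\S\S2--4]{GHKK} and \cite{NZ}:
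\begin{itemize}
\item the $g$-vectors of the cluster monomials of a seed span a chamber;
\item for $m$ and $\theta$ in such a chamber, the theta function is $X^m$;
\item two chambers related by mutation in direction $k$ are separated by a wall with function $1+y^\gamma$, and the two exchanged $g$-vectors satisfy $\langle\gamma,m\rangle=\pm\delta_k$.
\end{itemize}
By positivity, the first two facts remain true for $\mathfrak D$.

Let $f$ be the quantum function on the wall in the third fact. By positivity again, $f(y^\gamma)/f(q^{\delta_k}y^\gamma)=1+t^jy^\gamma$ for some $j$. Consider the anti-automorphism which inverts $t$ and fixes all $y^{\gamma}$. Composed with inversion, it fixes the incoming functions, hence also $f$. This forces $j=\delta_k$.

Crossing this wall as in \eqref{eq:bend} therefore sends $X^m$ to $X^m+X^{m+\widetilde B\gamma}$ when $\langle\gamma,m\rangle=\pm\delta_k$, and fixes $X^m$ when $\langle\gamma,m\rangle=0$. This is quantum mutation, written in $g$-vector coordinates \cite{FG}. By Theorem \ref{theorem:theta}, the initial expansion of the quantum cluster monomial with $g$-vector $m$ is thus $\vartheta_{m,\theta}$, for $\theta$ in the initial chamber. Any seed can be taken as the initial one, so (1) follows from (2).
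\end{proof}

\begin{exmp}
Let $\delta_1=1$, $\delta_2=d$ and $\omega(e_1,e_2)=d$. The collision of the two incoming walls produces the factors $\E(h_a,ae_1+e_2)$ with
$$h_a=\frac1{\{d\}}\begin{bmatrix}d\\ a\end{bmatrix}.$$
For a prime $p\mid d$, the series $h_p$ has poles where $q$ is a primitive $p$-th root of unity, although no symmetrizer need equal $p$. In higher rank, walls of this kind for two primes $p\ne p'$ can meet with pairing $pp'$. For the bare series $1/\{p\}$ and $1/\{p'\}$, a broken line meeting the resulting wall with pairing $1$ would acquire the coefficient
$$\frac{\{1\}\{pp'\}}{\{p\}\{p'\}}=q^{-(p-1)(p'-1)/2}\,(1-q+\cdots),$$
which is not positive. Lemma \ref{lem:schur}(2) shows that these series only occur multiplied by $[K]$, and Lemma \ref{lem:product} shows that the negative terms then disappear.
\end{exmp}

\end{document}
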